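\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\fqbar}{\bar{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hH}{\widehat{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Mirror Congruence Without Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Calabi-Yau variety $X$ over $\fq$, a quotient $X/G$, and a
resolution of $X/G$ with trivial canonical bundle have the same number of
rational points modulo $q$. Nothing is assumed to lift to characteristic zero,
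and $G$ may be wild or non-reduced. There is exactly one kind of exception, in
characteristic $2$, and it does not occur when the resolution is Calabi-Yau.
This proves Wan's congruence mirror conjecture for all mirror pairs of quotient
type. When no resolution is given and $X$ has finite height, we show that the
congruence for an automorphism of order $p$ holds if and only if its fixed
locus has even codimension.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the mirror congruence and the cases in which it is known. We then
state our two theorems and one question which they leave open.

Fix a prime $p$ and a power $q=p^r$. For varieties $X$ and $Y$ over $\fq$, we
write $X\equiv Y$ if
\begin{equation}\label{cong}
\#X(\fqk)\equiv \#Y(\fqk) \pmod{q^k}\qquad\mbox{for all } k\geq 1.
\end{equation}
Let $Z_{[0,1)}(X,T)$ be the factor of the zeta function of $X$ made of the
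reciprocal zeros and poles $\alpha$ with ${\rm ord}_q\alpha<1$. Then
(\ref{cong}) is equivalent to $Z_{[0,1)}(X,T)=Z_{[0,1)}(Y,T)$, see
\cite[Proposition 6.3]{BBE}.

Let $X_\lambda\subset\PP^n$ be a smooth member of the pencil
$$x_1^{n+1}+\cdots+x_{n+1}^{n+1}+\lambda x_1\cdots x_{n+1}=0.$$
Its singular mirror $Y_\lambda$ is the quotient by a diagonal group isomorphic
to $\mu_{n+1}^{n-1}$, and its mirror manifold $W_\lambda$ is a crepant
resolution of $Y_\lambda$. Wan \cite[Theorem 1.1]{Wa} proved that
$$X_\lambda\equiv Y_\lambda\equiv W_\lambda.$$
His congruence mirror conjecture predicts the same for every strong mirror
pair. That notion has no general definition. Similar congruences are known for
some other pencils \cite{DKS}\cite{SW}, but they fail for some mirror
constructions \cite{MW}\cite{AP}. The general class singled out by Fu and Wan
\cite{FW} consists of the mirror pairs $(X,W)$ of {\bf quotient type}, where a
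finite group $G$ acts on $X$ fixing the top form and $W$ is a crepant
resolution of $X/G$.

For such pairs, $X/G\equiv W$ by a theorem of Chatzistamatiou and R\"ulling
\cite{CR}. The congruence $X\equiv X/G$ was proved by Fu and Wan \cite{FW} when
$X$, the action and the invariant form lift to the Witt ring, with free Hodge
cohomology. It was proved by Berthelot, Bloch and Esnault \cite[Section 6]{BBE}
when $|G|$ is prime to $p$; see also \cite[Theorem 6.1]{GK} for Kummer
varieties. These proofs use the action of $G$ on coherent cohomology. In
characteristic $p$, an element of order $p$ fixes the top form automatically,
so this action carries no information, and $X\equiv X/G$ can be false. For K3
surfaces, quotients by groups of order $p$ were studied by Dolgachev and Keum
\cite{DK}, and their heights by Matsumoto \cite{Ma}.

In this paper, varieties are geometrically integral. A {\bf Calabi-Yau
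orbifold} is a normal projective variety $X$ of dimension $d\geq1$ such that
$\omega_X\cong\OO_X$, such that $H^i(X,\OO_X)=0$ for $0<i<d$, and such that $X$
is the image of a smooth integral scheme under a finite morphism. It is a
{\bf Calabi-Yau manifold} if it is smooth. Our first theorem needs neither a
lifting nor a condition on $|G|$.

\begin{theorem}\label{main}
Let $X$ be a Calabi-Yau orbifold and $W$ a smooth projective variety with
trivial canonical bundle, both of dimension $d$ over $\fq$. Let
$f:X\dashrightarrow W$ be a dominant rational map of one of the following types.

{\rm (a)} The map $f$ is separable.

{\rm (b)} A finite group scheme $G$ acts on $X$, freely outside a closed subset
of codimension at least $2$, and $f$ is the quotient map $X\to Y=X/G$ followed
by the inverse of a birational morphism $W\to Y$.

\noindent
Call $f$ exceptional if $p=2$, $d$ is even, and $f$ factors over $\fqbar$
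through a connected \'etale double cover of $W$. If $f$ is not exceptional, then
$$\#X(\fqk)\equiv\#W(\fqk)\pmod{q^k}\qquad\mbox{for all } k\geq1,$$
and in case {\rm (b)} we have $X\equiv Y\equiv W$. If $f$ is exceptional, then
$\#X(\fqk)$ is even and $\#W(\fqk)$ is odd for all $k$.
\end{theorem}

A Calabi-Yau manifold $W$ of even dimension has $H^1(W,\OO_W)=0$, so in
characteristic $2$ it has no connected \'etale double cover over $\fqbar$. Thus
the exception never occurs for a mirror pair.

\begin{corollary}
The congruence mirror conjecture holds for every mirror pair of Calabi-Yau
manifolds of quotient type over every finite field. More generally, if two
Calabi-Yau manifolds $W_1$ and $W_2$ receive maps of type {\rm (a)} or
{\rm (b)} from the same Calabi-Yau orbifold, then $W_1\equiv W_2$.
\end{corollary}

Wan's theorem is a special case of (b), also when $p$ divides $n+1$, because the
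diagonal group acts freely wherever at most one coordinate vanishes. In the
non-exceptional case our proof gives more than the congruence: the rational
Witt vector cohomology groups of $X$ and $W$ are isomorphic as $F$-isocrystals.

The quotient $X/G$ often has no crepant resolution. We may still ask what
replaces the lifting hypothesis of Fu and Wan. Say that $X$ has {\bf finite
height} if $Z_{[0,1)}(X,T)\neq 1/(1-T)$. If the height is infinite, then
$X\equiv X/G$ for every finite group $G$, as will be clear from Section 2. In
finite height the answer is a parity condition. For an automorphism $g$ with
fixed locus $X^g$, put
$$c(g)=d-\dim X^g,\qquad\mbox{where } \dim\emptyset=-1.$$

\begin{theorem}\label{parity}
Let $X$ be a Calabi-Yau manifold of dimension $d$ and finite height over $\fq$,
and let $G$ be a finite group of automorphisms of $X$. Assume that $d\leq3$, or
that $G$ has no element of order $p^2$. Then $X\equiv X/G$ if and only if

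{\rm (i)} $G$ fixes a non-zero $d$-form on $X$, and

{\rm (ii)} $c(g)$ is even for every $g\in G$ of $p$-power order.

\noindent
In all other cases, $\#(X/G)(\fqk)\equiv1\pmod{q^k}$ for all $k$.
\end{theorem}

The proof shows that the congruence holds for a group as soon as it holds for
each member of a set of generators. So the theorem decides the question for all
finite groups acting on threefolds, and in every dimension for all groups
generated by elements of order not divisible by $p^2$. We have not been able to
remove the remaining restriction.

\begin{question}
Is Theorem \ref{parity} true for all finite groups $G$ when $d\geq4$?
\end{question}

The only elements we cannot treat are those of order $p^e$, $e\geq2$, whose
fixed locus has positive dimension and codimension at least $3$. This
restriction does not affect Theorem \ref{main}.

{\bf Remarks}. When $p$ divides the degree of $f$, the pull-back on $H^d(\OO)$
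is of no use. For Theorem \ref{main} we pull back top de Rham-Witt forms
instead. They are dual to Witt vector cohomology by Ekedahl's theorem \cite{Ek}.
The only obstruction comes from \'etale $p$-covers, and these are controlled by
Crew's formula \cite{Cr}, much as in his treatment of Enriques surfaces.
Theorem \ref{parity} is an analogue of a fact from Smith theory: a periodic map
of prime order on a sphere preserves the orientation exactly when its fixed set
has even codimension. The use of Tate cohomology is borrowed from there.

\section{A counting formula via Witt vectors}

Let $\kappa$ be a perfect field of characteristic $p$. We write $\WW$ and
$\WW_n$ for Witt vectors, with the usual operators $F$ and $V$, and $[a]$ for a
Teichm\"uller representative. For a projective variety $S$ of dimension $d$ over
$\kappa$, put
$$D^i(S)=H^i(S,\WW\OO_S)\otimes\Q,\qquad M_n(S)=H^d(S,\WW_n\OO_S),$$
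$$M(S)=H^d(S,\WW\OO_S)=\varprojlim M_n(S).$$
By \cite[Theorem 1.1, Corollary 1.3]{BBE}, the space $D^i(S)$ is the slope $<1$
part of the rigid cohomology of $S$. In particular it commutes with extension
of the perfect base field. For $\kappa=\fq$ one has
\begin{equation}\label{count}
Z_{[0,1)}(S,T)=\prod_i\det\big(1-TF^r\,|\,D^i(S)\big)^{(-1)^{i+1}}.
\end{equation}
If $H^i(S,\OO_S)=0$, then $D^i(S)=0$. So for a Calabi-Yau orbifold only $D^0$
and $D^d$ contribute, and $D^0$ gives the factor $1/(1-T)$.

Following \cite{CR}, call a normal variety a {\bf finite quotient} if it is the
image of a smooth integral scheme under a finite morphism. The next lemma
collects known facts.

\begin{lemma}\label{funct}
Let $S$ be a projective variety over $\kappa$.

{\rm (1)} If an infinitesimal group scheme $G$ acts on $S$, then
$D^i(S/G)=D^i(S)$.

{\rm (2)} If a finite group $G$ acts on $S$, then $D^i(S/G)=D^i(S)^G$.

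{\rm (3)} If $S'\to S$ is a projective surjective morphism between finite
quotients and the function field extension is finite and purely inseparable,
then $D^i(S)=D^i(S')$.

{\rm (4)} If $S$ is a finite quotient and $S\dashrightarrow W$ is a dominant
rational map to a smooth projective variety of the same dimension, then there
are injections $D^i(W)\to D^i(S)$ commuting with $F$.
\end{lemma}

{\bf Proof}. In (1), we have $\OO_S^{p^e}\subset\OO_{S/G}\subset\OO_S$ for some
$e$. So $\WW\OO_S/\WW\OO_{S/G}$ is killed by $F^e$, and hence by $p^e$. For (2),
take invariants in the \v{C}ech complex of a cover by $G$-stable affine open
sets. Part (3) is the vanishing theorem of \cite[Section 4.3]{CR}.

For (4), apply de Jong's theorem \cite[Corollary 5.15]{dJ} to the closure of the
graph. It gives a smooth projective $S''$ and a quotient $S'$ of $S''$ by a
finite group, such that $S'\to S$ is as in (3) and $S'\to W$ is a morphism. The
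composite $D^i(W)\to D^i(S')\to D^i(S'')$ is injective, by Poincar\'e duality in
crystalline cohomology. Since $D^i(S')=D^i(S)$, the lemma follows.
\medskip

We also need the classical structure of a one-dimensional Cartier module.

\begin{lemma}\label{cartier}
Assume that $\dim H^d(S,\OO_S)=1$. Write $M=M(S)$, $M_n=M_n(S)$ and
$h=\sup\{n: pM_n=0\}$. Then $D^d(S)\neq0$ if and only if $h$ is finite and every
$M_n$ has length $n$. In this case the following hold.

{\rm (1)} Let $\phi\neq0$ be a $\WW(\kappa)$-linear endomorphism of $M$
commuting with $V$. There is $j\geq0$ such that $\phi$ maps $V^iM$ bijectively
onto $V^{i+j}M$ for all $i\geq0$.

{\rm (2)} The module $M$ is free of rank $h$, $pM=V^hM$ and $FM=V^{h-1}M$.
\end{lemma}

{\bf Proof}. Since $H^d$ is right exact, $M_n=M/V^nM$. Thus $M$ is $V$-adically
complete and separated. The operator $V$ maps each graded piece
$V^iM/V^{i+1}M$ onto the next, so these have length at most one. If one of them
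vanishes, then $M$ has finite length and $D^d(S)=0$.

Suppose that none vanishes. Then $V$ is injective. Given $\phi$, take the
largest $j$ with $\phi M\subset V^jM$. The map $M/VM\to V^jM/V^{j+1}M$ is
non-zero, hence bijective. As $\phi$ commutes with $V$, it is bijective from the
$i$-th graded piece to the $(i+j)$-th for every $i$. This gives (1). If
$h=\infty$, then $pM=0$. Otherwise (1) applies to $\phi=p=VF$ with $j=h$, and
(2) follows. This proves the lemma.
\medskip

When $D^d(S)\neq0$ we call $h=\dim D^d(S)$ the height of $S$. For a Calabi-Yau
manifold it is the height of the Artin-Mazur formal group \cite{AM}. We record
three consequences of the lemma. The dimension of $D^d(S)$ depends only on the
$\WW(\kappa)$-modules $M_n(S)$. The slope zero part of $D^d(S)$ is non-zero only
in height one. In finite height, an automorphism of $S$ either acts trivially
on $M(S)$ or fixes no non-zero element.

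\section{Witt differentials on the mirror}

In this section $\kappa$ is algebraically closed. Let $S$ be a normal
projective variety of dimension $d$. Let $S^\circ$ be any smooth open subset
whose complement has codimension at least $2$, and put
$$A_n(S)=H^0(S^\circ,\WW_n\Omega^d).$$

\begin{lemma}\label{dual}
As $\WW_n(\kappa)$-modules, $A_n(S)\cong{\rm Hom}(M_n(S),\WW_n(\kappa))$.
\end{lemma}

{\bf Proof}. Let $a$ be the proper morphism from the scheme $(S,\WW_n\OO_S)$ to
${\rm Spec}\,\WW_n(\kappa)$. Let $\omega_n$ be the lowest cohomology sheaf of
$a^!\WW_n(\kappa)$, which sits in degree $-d$. The ring $\WW_n(\kappa)$ is
self-injective, so Grothendieck duality gives
$H^0(S,\omega_n)={\rm Hom}(M_n(S),\WW_n(\kappa))$. Like every canonical module,
$\omega_n$ satisfies Serre's condition $S_2$. Hence
$H^0(S,\omega_n)=H^0(S^\circ,\omega_n)$. On the smooth variety $S^\circ$, we
have $\omega_n\cong\WW_n\Omega^d$ by \cite[I, Theorem 4.1]{Ek}. This proves the
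lemma; compare \cite[Section 4.1]{CR}.
\medskip

On smooth varieties of dimension $d$ there is a functorial exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Omega^d\stackrel{\underline{p}^n}{\longrightarrow}
\WW_{n+1}\Omega^d\stackrel{F}{\longrightarrow}\WW_n\Omega^d\longrightarrow0,
\end{equation}
where $\underline{p}^n$ lifts a form and multiplies it by $p^n$. Indeed, by
\cite[I.3]{Il}, the map $\underline{p}^n$ is injective, $F$ is bijective on
$\WW\Omega^d$, and the kernel of $\WW\Omega^d\to\WW_n\Omega^d$ is
$V^n\WW\Omega^d+{\rm d}V^n\WW\Omega^{d-1}$. Exactness now follows from
$V^n\WW\Omega^d=p^n\WW\Omega^d$ and $F{\rm d}V={\rm d}$.

\begin{proposition}\label{forms}
Let $S$ be normal and projective with $\omega_S\cong\OO_S$. Let $W$ be smooth
and projective with trivial canonical bundle, of the same dimension $d$. Let
$f:S\dashrightarrow W$ be a separable dominant rational map which does not
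factor through a connected \'etale $\Z/p$-cover of $W$. Then
$M_n(W)\cong M_n(S)$ for all $n$, and $\dim D^d(W)=\dim D^d(S)$.
\end{proposition}

{\bf Proof}. Choose $S^\circ$ so that $f$ is a morphism on it. Note that
$H^0(S^\circ,\OO)=\kappa$. We first show that
\begin{equation}\label{inj}
f^*:H^1(W,\OO)\longrightarrow H^1(S^\circ,\OO)
\end{equation}
is injective. The kernel is finite-dimensional and stable under Frobenius. If it
is not zero, it contains a class $\xi\neq0$ with $F\xi=\epsilon\xi$, where
$\epsilon\in\{0,1\}$. Represent $\xi$ by a cocycle $(\xi_{ij})$ on an affine
cover $(U_i)$ of $W$, and regard $\kappa(W)$ as a subfield of $\kappa(S)$. There
are $v_i\in\OO(U_i)$ and $u_i\in\OO(f^{-1}U_i)$ with
$$\xi_{ij}^p-\epsilon\xi_{ij}=v_i-v_j,\qquad \xi_{ij}=u_i-u_j.$$
The functions $u_i^p-\epsilon u_i-v_i$ glue to a function on $S^\circ$, which is
constant. After adding this constant to the $v_i$, we have
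$$u_i^p-\epsilon u_i=v_i.$$
If one $u_i$ lies in $\kappa(W)$, then all do. They are then regular on $U_i$ by
normality, and $\xi=0$. So $u_i\notin\kappa(W)$. Since $f$ is separable, this
forces $\epsilon=1$. The equations $u^p-u=v_i$ now define a connected \'etale
$\Z/p$-cover of $W$ through which $f$ factors. This is a contradiction, so
(\ref{inj}) is injective.

Let $\omega$ be a non-zero $d$-form on $W$. By separability $f^*\omega\neq0$.
As $\Omega^d_{S^\circ}$ is trivial, $f^*\omega$ has no zeros. Hence
$f^*:A_1(W)\to A_1(S)$ is bijective, and the pull-back on $H^1(\Omega^d)$ is
identified with (\ref{inj}). From (\ref{seq}) we get a commutative diagram with
exact rows
$$\begin{array}{ccccccccc}
0&\to&A_1(W)&\to&A_{n+1}(W)&\to&A_n(W)&\to&H^1(W,\Omega^d)\\
 &&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0&\to&A_1(S)&\to&A_{n+1}(S)&\to&A_n(S)&\to&H^1(S^\circ,\Omega^d).
\end{array}$$
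The last vertical map is injective. By the five lemma and induction,
$A_n(W)\cong A_n(S)$ for all $n$. Lemmas \ref{dual} and \ref{cartier} finish the
proof.

\section{The mirror congruence for quotient pairs}

We now prove Theorem \ref{main}. In case (a), put $S=X$. In case (b), put
$S=X/G^0$, where $G^0$ is the identity component of $G$. Then $S$ and $Y$ are
normal, and $S\to Y$ is \'etale in codimension one. Since $W\to Y$ is an
isomorphism over the complement of a subset of codimension at least $2$, the
sheaf $\omega_Y$ is trivial. Hence so is $\omega_S$. Moreover $Y$ is a finite
quotient, so $Y\equiv W$ by Lemma \ref{funct}(3) and (\ref{count}).

In both cases, $S$ is normal and projective with $\omega_S\cong\OO_S$, the map
$S\dashrightarrow W$ is separable, and $D^i(S)=D^i(X)$. By Lemma \ref{funct}(4),
there are injections of $F$-isocrystals
\begin{equation}\label{WX}
D^i(W)\longrightarrow D^i(X).
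\end{equation}
They are bijective for $i\neq d$. By (\ref{count}), the congruence follows if
$\dim D^d(W)=\dim D^d(X)$. To compare these dimensions we work over $\fqbar$.

Among the towers $W'\to W$ of connected \'etale $\Z/p$-covers through which
$S\dashrightarrow W$ factors, choose one of the largest degree $p^a$. Since
$X\to S$ is purely inseparable, $a\geq1$ exactly when $f$ factors through a
connected \'etale $\Z/p$-cover. The variety $W'$ is smooth and projective with
trivial canonical bundle. Proposition \ref{forms} applies to
$S\dashrightarrow W'$. Together with Lemma \ref{funct}(4), it gives isomorphisms
of $F$-isocrystals
$$D^i(W')\cong D^i(X)\qquad\mbox{for all } i.$$
If $a=0$, then $f$ is not exceptional and we are done.

Assume that $a\geq1$. Let $\chi_p$ be the alternating sum of the dimensions of
the slope zero parts of the $D^i$. For a smooth projective variety, this is the
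Euler characteristic of \'etale cohomology with coefficients in $\Q_p$
\cite[II.5]{Il}. Crew's formula \cite[Section 1]{Cr} says that a Galois \'etale
cover of $p$-power degree multiplies this Euler characteristic by the degree.
Applying it to each step of the tower, we find
$$\chi_p(X)=\chi_p(W')=p^a\chi_p(W).$$
In particular $\chi_p(X)\neq1$. So $X$ has height one, and
$\chi_p(X)=1+(-1)^d$. With $\delta=\dim D^d(W)\in\{0,1\}$, the formula reads
$$1+(-1)^d=p^a\big(1+(-1)^d\delta\big).$$
If $d$ is odd, then $\delta=1$ and (\ref{WX}) is bijective. If $d$ is even, then
$p^a=2$ and $\delta=0$. This is the exceptional case. There, (\ref{count}) gives
$$\#W(\fqk)\equiv1,\qquad \#X(\fqk)\equiv1+\alpha^k\pmod{q^k}$$
with $\alpha\in\Z_2^*$. The first number is odd and the second is even. Theorem
\ref{main} is proved.

\section{Rational points on the singular mirror}

In this section we prove Theorem \ref{parity}. Until the final step, $\kappa$ is
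algebraically closed and $S$ is a normal projective variety of dimension $d$
such that
\begin{equation}\label{hyp}
\omega_S\cong\OO_S,\qquad D^d(S)\neq0,\qquad D^i(S)=0\ \mbox{ for } 0<i<d.
\end{equation}
We write $M=M(S)$ and $M_n=M_n(S)$, and $h$ is the height. Let $g$ be an
automorphism of $S$ of order $p$, and let $N=1+g+\cdots+g^{p-1}$. The Tate
cohomology of the group $\langle g\rangle$ is
$$\hH^b(L)=\left\{\begin{array}{ll}
\ker(g-1)/NL&\mbox{if $b$ is even},\\
\ker N/(g-1)L&\mbox{if $b$ is odd}.\end{array}\right.$$
If ${\rm Spec}\,A$ is a $g$-stable open set without fixed points, then
$\hH^*(\WW_nA)$ and $\hH^*(\WW A)$ vanish. Indeed, there is $a\in A$ with $Na=1$.
Then $N[a]$ is a unit, so the ring $\hH^0$ is zero, and every $\hH^b$ is a module
over it. We shall also use that
\begin{equation}\label{teich}
\hH^0(\WW_nA)\to\hH^0(A)\quad\mbox{and}\quad\hH^0(\WW A)\to\hH^0(A)
\quad\mbox{are surjective}
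\end{equation}
for every ring $A$ with an action of $g$, because $[a]$ is invariant when $a$ is.

\begin{proposition}\label{local}
Let $\Sigma$ be an irreducible component of $S^g$, of codimension $c$. Assume
that $S$ is Cohen-Macaulay at the generic point of $\Sigma$. Then $g$ acts
trivially on $M$ if and only if $c$ is even.
\end{proposition}

{\bf Proof}. Put $s=d-c$. The groups $\hH^b(\OO_S)$ form coherent sheaves on
$S/\langle g\rangle$, supported on the image of $S^g$. Choose a general closed
point $x\in\Sigma$, and let $R=\OO_{S,x}$. Then $x$ lies on no other component of
$S^g$, the ring $R$ is Cohen-Macaulay, and each $R^g$-module $\hH^b(R)$ is zero
or Cohen-Macaulay of dimension $s$. We denote local cohomology at $x$ by $H^a_x$.

Let $K_n$ be the \v{C}ech complex of $\WW_nR$ with respect to the Teichm\"uller
representatives of a system of parameters of $R^g$. It sits in degrees
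$0,\ldots,d$, carries an action of $g$, and computes $H^*_x(\WW_nR)$. Since
localization is exact, its Tate hypercohomology has a spectral sequence
$$E_2^{a,b}=H^a_x\big(\hH^b(\WW_nR)\big)\Longrightarrow\hH^{a+b}(K_n).$$
The modules $\hH^b(\WW_nR)$ have support of dimension at most $s$, so
$E_2^{a,b}=0$ for $a>s$. The edge map and the projection
$K_n\to H^d_x(\WW_nR)[-d]$ therefore give maps
$$e_n:H^s_x\big(\hH^0(\WW_nR)\big)\longrightarrow\hH^s(K_n)
\longrightarrow\hH^{-c}\big(H^d_x(\WW_nR)\big),$$
compatible as $n$ varies. For $n=1$, the spectral sequence has only the column
$a=s$, and $K_1$ has cohomology only in degree $d$. So $e_1$ is bijective. The
functor $H^s_x$ is right exact on modules with support of dimension at most $s$.
By (\ref{teich}), the source of $e_n$ maps onto the source of $e_1$. It follows
that
\begin{equation}\label{onto1}
\hH^{-c}\big(H^d_x(\WW_nR)\big)\longrightarrow\hH^{-c}\big(H^d_x(R)\big)
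\end{equation}
is surjective.

The natural map $H^d_x(R)\to H^d(S,\OO_S)=M_1$ is dual to the map which sends a
global section of $\omega_S$ to its germ in the completion at $x$. The socle of
$H^d_x(R)$ is dual to the fibre of $\omega_S$ at $x$. Since
$\omega_S\cong\OO_S$, the socle maps isomorphically onto $M_1$. The socle is
stable under $g$, so $H^d_x(R)\to M_1$ is a split surjection of
$\langle g\rangle$-modules. Combining this with (\ref{onto1}) and the maps
$H^d_x(\WW_nR)\to M_n$, we see that
\begin{equation}\label{onto2}
\hH^{-c}(M_n)\longrightarrow\hH^{-c}(M_1)=M_1
\end{equation}
is surjective for every $n$.

Suppose that $g$ acts trivially on $M$ and $c$ is odd. Then the left side of
(\ref{onto2}) is the kernel of $\phi=p$ on $M_n$. Suppose instead that $g$ acts
non-trivially and $c$ is even. Then the left side is a quotient of the kernel of
$\phi=g-1$ on $M_n$. In either case $\phi\neq0$ on $M$. By Lemma
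\ref{cartier}(1), its kernel on $M_n$ is $V^{n-j}M/V^nM$ for $n>j$, and this maps
to zero in $M_1$. That contradicts (\ref{onto2}), and the proposition follows.
\medskip

Wild quotients are often not Cohen-Macaulay. For finite fixed loci we use a
global argument instead. It needs the following finiteness result, which is
essentially due to Yobuko \cite{Yo} and Nakkajima \cite{Na}. We include the
proof because our $S$ is only normal.

\begin{lemma}\label{finite}
Each $H^i(S,\WW\OO_S)$ is a finitely generated $\WW(\kappa)$-module.
\end{lemma}

{\bf Proof}. Let $F$ be the Frobenius endomorphism of $\WW_n\OO_S$, and put
$Q_n=\WW_n\OO_S/p$ and $B_n=\WW_n\OO_S/F\WW_n\OO_S$. There are exact sequences
$$0\to\OO_S\stackrel{F}{\to}Q_n\to B_n\to0,\qquad
0\to B_n\stackrel{V}{\to}Q_{n+1}\to\OO_S\to0.$$
The first map is the ring homomorphism $a\mapsto[a^p]$, and it makes $Q_n$ a
coherent $\OO_S$-module. On $H^d$ it induces $F:M/VM\to M/(pM+V^nM)$, which is
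injective for $n\geq h$ by Lemma \ref{cartier}(2). By duality,
${\rm Hom}(Q_n,\omega_S)\to{\rm Hom}(\OO_S,\omega_S)$ is surjective. As
$\omega_S\cong\OO_S$, the first sequence splits. For $n\geq h$ we obtain
$$\dim H^i(Q_{n+1})\leq\dim H^i(B_n)+\dim H^i(\OO_S)=\dim H^i(Q_n).$$
Hence $H^i(\WW\OO_S/p)=\varprojlim H^i(Q_n)$ is finite-dimensional. It contains
$H^i(\WW\OO_S)/p$. The module $H^i(\WW\OO_S)$ is an inverse limit of modules of
finite length, so it is $p$-adically separated. It is therefore finitely
generated, as claimed.

\begin{proposition}\label{global}
Assume that $S^g$ is finite or empty. Then $g$ acts trivially on $M$ if and only
if $d-\dim S^g$ is even.
\end{proposition}

{\bf Proof}. For a bounded complex $K$ of $\WW(\kappa)[\langle g\rangle]$-modules
with finitely generated cohomology, let
$$e(K)={\rm length}\,\hH^0(K)-{\rm length}\,\hH^1(K)$$
be its Herbrand quotient, written additively. It is additive in exact triangles
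and vanishes on modules of finite length. If $g$ acts trivially on $M$, then
$e(M)=h>0$. If not, then $g-1$ is injective on $M$ and $NM=0$. As $g$ is trivial
on $M_1$, we then have $e(M)=-{\rm length}\,M/(g-1)M<0$.

Cover $S$ by finitely many $g$-stable affine open sets, such that one of them,
${\rm Spec}\,A$, contains $S^g$ and the others do not meet $S^g$. Let $K$ be the
alternating \v{C}ech complex of $\WW\OO_S$ for this cover. By Lemma \ref{finite}
and (\ref{hyp}), its cohomology has finite length in degrees $0<i<d$. Thus
\begin{equation}\label{herb}
e(K)=1+(-1)^de(M).
\end{equation}
All other open sets of the cover, and all intersections, are free of fixed
points. So $\hH^b(K)=\hH^b(\WW A)$, and these modules have finite length.

By (\ref{teich}) and the exact sequence
$0\to\WW A\stackrel{V}{\to}\WW A\to A\to0$, the operator $V$ is injective on
$\hH^1(\WW A)$. It is then surjective as well. So every $z\in\ker N$ can be
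written as $(g-1)y_0+Vz_1$ with $z_1\in\ker N$. Iterating, we get
$z=(g-1)\sum_nV^ny_n$. This shows that $\hH^1(\WW A)=0$, so that
$e(K)={\rm length}\,\hH^0(\WW A)$.

If $S^g$ is empty, then $e(K)=0$, and (\ref{herb}) gives $(-1)^de(M)<0$.
Otherwise, evaluation at a fixed point maps $\hH^0(\WW A)$ onto $\kappa$. Then
$e(K)\geq1$, and $(-1)^de(M)>0$ because $e(M)\neq0$. In both cases the sign of
$e(M)$ is $(-1)^{d-\dim S^g}$. This proves the proposition.
\medskip

{\bf Proof of Theorem \ref{parity}}. By Lemmas \ref{funct}(2) and \ref{cartier},
the space $D^d(X/G)$ equals $D^d(X)$ if $G$ acts trivially on $M(X)$, and is zero
otherwise. In view of (\ref{count}), we must show that $G$ acts trivially on
$M(X)$ if and only if (i) and (ii) hold. We may work over $\fqbar$.

If $G$ is trivial on $M(X)$, it is trivial on $H^d(X,\OO_X)$, and (i) holds by
Serre duality. Conversely, assume (i). By averaging, an element of order prime
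to $p$ fixes a lift to $M(X)$ of a generator of $H^d(X,\OO_X)$. It therefore acts
trivially on $M(X)$. By induction on the order, it now suffices to prove the
following claim: {\it if $g\neq1$ has $p$-power order and $g^p$ acts trivially on
$M(X)$, then $g$ acts trivially on $M(X)$ if and only if $c(g)$ is even.}

Put $S=X/\langle g^p\rangle$. Then $D^i(S)=D^i(X)$ for all $i$. In particular
$M(S)\neq0$, so $H^d(S,\OO_S)\neq0$, and there is a non-zero $d$-form on the
smooth locus of $S$. Its pull-back extends to a non-zero $d$-form on $X$, which
has no zeros. So the form on $S$ has no zeros, and $S$ satisfies (\ref{hyp}).
The element $g$ induces an automorphism of order $p$ on $S$. It is trivial on
$M(S)$ if and only if it is trivial on $M(X)$, both being lattices in $D^d(X)$.
If $gx=g^{pj}x$, then $x$ is fixed by the generator $g^{1-pj}$ of
$\langle g\rangle$. Hence $S^g$ is the image of $X^g$.

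If $X^g$ is finite or empty, the claim is Proposition \ref{global}. Otherwise,
let $\Sigma$ be a component of $S^g$ of the largest dimension. If $g^p=1$, then
$S=X$ is smooth. If $d\leq3$, then $\Sigma$ has codimension at most $2$, so the
normal variety $S$ is Cohen-Macaulay at its generic point. In both cases the
claim is Proposition \ref{local}. Theorem \ref{parity} is proved.
\medskip

{\bf Remark}. Proposition \ref{local} applies to each component separately. So
for an automorphism of order $p$ of a Calabi-Yau manifold of finite height, the
dimensions of all components of the fixed locus have the same parity.

\section{Examples}

We end with three examples which show that the conditions in our theorems are
needed.

First, the exception in Theorem \ref{main} does occur. In characteristic $2$, a
singular Enriques surface $W$ in the sense of Bombieri and Mumford \cite{BM} is a
smooth surface with trivial canonical bundle, and it has an \'etale double cover
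$X$ which is a K3 surface. The covering involution has $c(g)=3$, in agreement
with Theorem \ref{parity}.

Second, Theorem \ref{main} does not extend to all dominant maps between
Calabi-Yau manifolds. For $p\equiv3\pmod4$, the Fermat quartic surface $W$ is
unirational \cite{Sh}. So $D^2(W)=0$ by Lemma \ref{funct}(4). Let $X$ be a K3
surface of finite height. After a finite extension of the ground field there is
a dominant map $X\to\PP^2\dashrightarrow W$, but $X\not\equiv W$.

Third, condition (ii) of Theorem \ref{parity} cannot be dropped in any
characteristic. The first example covers $p=2$. For $p\geq3$, consider the
hypersurface $X\subset\PP^{p-1}$ defined by
$$x_0^p-x_0x_1^{p-1}+x_1A(y_1,\ldots,y_{p-2})+B(y_1,\ldots,y_{p-2})=0,$$
where $A$ and $B$ are forms of degrees $p-1$ and $p$. At a singular point we have
$x_1=0$ and $y\neq0$, and $A$ and all the $\partial B/\partial y_i$ vanish. The
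vanishing of these derivatives at a given point of $\PP^{p-3}$ imposes $p-3$
independent conditions on $B$. So a general $B$ has finitely many critical
points, a general $A$ vanishes at none of them, and the general $X$ is a
Calabi-Yau manifold.

For $A=\sum y_i^{p-1}$ and $B=0$, the non-trivial Frobenius eigenvalues over
$\mathbb{F}_p$ are, up to sign, products of $p-2$ Gauss sums. By Stickelberger's
theorem their smallest slope is $(p-2)/(p-1)<1$. So the formal group of this
member has finite height. The formal groups of these hypersurfaces form a family
over the parameter space \cite{St}, and finite height is an open condition. Thus
the general $X$ over $\bar{\mathbb{F}}_p$ has finite height. The automorphism
$g:x_0\mapsto x_0+x_1$ has order $p$ and so fixes the top form. Its fixed locus
is the divisor $x_1=0$. Therefore $X\not\equiv X/\langle g\rangle$.

\end{document}
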